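\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathbf i}
\newcommand{\ptl}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1.} \emph{#2}\par\smallskip}

\begin{document}

\begin{center}
{\large\bf A short proof of the structure theorems\\
for the Lie algebras of Xu type}\footnote{Mathematics Subject
Classification: 17B40, 17B63, 17B65.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract.}
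We give short, self-contained proofs of Su's theorems on the derivations,
the isomorphism classes and the structure space of the simple Lie algebras
of Xu type. Inner derivations are treated as differential operators, and
the proofs rest on two relations involving their products. The isomorphism
theorem is obtained without the derivation algebra, and all sixteen types
of algebras are handled at once.}

\section{Introduction}

Extending constructions of Block \cite{B} and of Dokovi\'c and Zhao
\cite{DZ}, Xu \cite{X} found two families of simple Lie algebras. The first
was classified by Su and Zhou \cite{SZ}. The second, the Lie algebras of Xu
type, was classified by Su \cite{S1}, whose proof is the only one we know
of. It computes the derivation algebra by solving recurrences, finds the
locally finite derivations, recognizes the monomials as generators of
cyclic modules in the manner of \cite{Z}, and compares structure constants.
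The later papers \cite{S2,S3} classify related families without first
computing their derivations, but they keep the cyclic modules.

Here we reprove the three main results of \cite{S1}, as Theorems
\ref{der}, \ref{iso} and \ref{space}, and assume none of its lemmas. For
isomorphisms we use the span of the locally finite products of at most two
inner derivations. This space has dimension nine, and one polynomial
relation among its elements yields the whole classification. For
derivations, a second relation forces every derivation to be a first order
operator. Sections 2 and 3 are independent of each other.

Several ingredients have earlier sources. Razmyslov \cite{R} recovered
functions from products of adjoint operators, and in \cite[\S3]{S3}
multiplication operators on a weight space are built from such products
and commuted with a derivation. Locally finite elements are familiar
invariants of algebras of Weyl type \cite{D,SZh}. The leading term argument
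in Lemma \ref{lf} is the standard one, used for first order operators in
\cite{S1,SX}. The rescaling \eqref{model} is a conformal change of a Jacobi
bracket \cite{L}. The isomorphisms in the easy half of Theorem \ref{iso}
are essentially Su's. For geometric analogues of the theorems, see
\cite{ALD,G}.

\medskip
Let $\F$ be an algebraically closed field of characteristic $0$, let
$e_1,\dots,e_4$ be the standard basis of $\F^4$, and let
$\N=\{0,1,2,\dots\}$. The indices $p,j$ run over $\{1,2,3,4\}$, and $q$ runs
over $\{1,3\}$. We call $\{1,2\}$ and $\{3,4\}$ the two \emph{blocks}. Let
$\cP$ be the commutative algebra with basis the monomials $x^\alpha t^\ii$
($\alpha\in\F^4$, $\ii\in\N^4$), multiplied by adding exponents. It has the
derivations
\[
\ptl_{t_p}(x^\alpha t^\ii)=i_px^\alpha t^{\ii-e_p},\qquad
\ptl_p(x^\alpha t^\ii)=\alpha_px^\alpha t^\ii+i_px^\alpha t^{\ii-e_p}.
\]
One may think of $x^\alpha$ as $\exp(\sum\alpha_pt_p)$. The joint
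eigenvectors of the $\ptl_p$ are the multiples of the $x^\alpha$.

The data are a product $J=J_1\times\dots\times J_4$, where each $J_p$ is
$\{0\}$ or $\N$, and a subgroup $\Gamma\subset\F^4$ with
\begin{equation}\label{data}
e_1+e_3\in\Gamma,\qquad \Gamma\cap\F e_p\ne\{0\},\qquad
\Gamma\cap(e_q+\F e_{q+1})\ne\emptyset\qquad\text{for all }p,q.
\end{equation}
The monomials with $(\alpha,\ii)\in\Gamma\times J$ span a Lie algebra under
\begin{equation}\label{xu}
[u,v]=x^{e_1+e_3}(\ptl_1u\,\ptl_2v-\ptl_2u\,\ptl_1v)
+(u+\ptl_3u)\,\ptl_4v-(v+\ptl_3v)\,\ptl_4u .
\end{equation}
Factor out the central element $x^{-e_3}$, if it is present. When
$J=\{0\}$, also omit $x^{e_1-2e_3}$ from the basis. The result is the
\emph{Lie algebra of Xu type} $\cB=\cB(\Gamma,J)$. It is simple by
\cite{X}, although we shall not need this.

We work in a more symmetric model. Give $\cP$ the Poisson bracket
\begin{equation}\label{ham}
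\{f,g\}=X_f(g),\qquad
X_f=\sum_{q=1,3}x^{e_q}\big((\ptl_qf)\,\ptl_{q+1}-(\ptl_{q+1}f)\,\ptl_q\big).
\end{equation}
Put $\bar\alpha=(\alpha_1,\alpha_2,-\alpha_3,-\alpha_4)$. The map
\begin{equation}\label{model}
x^\alpha t^\ii\longmapsto(-1)^{i_3+i_4}x^{\bar\alpha-e_3}t^\ii
\end{equation}
multiplies by $x^{e_3}$ and then changes the signs of the last two
variables. Since $\ptl_3(x^{e_3}u)=x^{e_3}(u+\ptl_3u)$, it turns \eqref{xu}
into \eqref{ham}. Set
\[
G=\{\bar\alpha\mid\alpha\in\Gamma\},\qquad \Lambda=G-e_1=G-e_3 .
\]
Let $\cA$ and $\cL$ be the spans of the monomials indexed by $G\times J$
and by $\Lambda\times J$ respectively, so that $\cL=x^{-e_q}\cA$.
\emph{From now on $\cB$ is the subalgebra of $\cP/\F$ spanned by the
monomials of $\cL$, with $x^{e_1+e_3}$ omitted if $J=\{0\}$.} For
$f\in\cB$, the operator $\ad f=X_f$ has coefficients in $\cA$. We record that
\begin{equation}\label{mono}
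X_{x^{-e_q}}=-\ptl_{q+1},\qquad
\{x^\alpha,x^\beta\}=\sum_{q=1,3}
(\alpha_q\beta_{q+1}-\alpha_{q+1}\beta_q)\,x^{\alpha+\beta+e_q}.
\end{equation}

A \emph{differential operator} is a finite sum
$X=\sum x^\gamma t^\ii c_{\gamma,\ii}(\ptl)$, where the $c_{\gamma,\ii}$ are
polynomials in $\ptl=(\ptl_1,\dots,\ptl_4)$. We have
\begin{equation}\label{eval}
X(x^\alpha)=\sum c_{\gamma,\ii}(\alpha)\,x^{\alpha+\gamma}t^\ii .
\end{equation}
Hence $X=0$ as soon as $X(x^\alpha)\in\F$ for a Zariski dense set of
$\alpha$. As $G$ meets each axis nontrivially, $\Lambda$ contains a product
of four infinite sets and is dense. So identities between differential
operators can be tested on $\cB$. The \emph{symbol} of a vector field
$\sum y_p\ptl_p$ is the element $\sum y_p\xi_p$ of the domain
$\cP[\xi_1,\dots,\xi_4]$. The second order part of a product of two vector
fields is given by the product of their symbols. Finally, the additive
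groups $\F$ and $\F^4$ are torsion-free, so they can be totally ordered.

\section{Derivations of $\cB$}

The maps $\ptl_{t_p}$ are derivations of $\cB$. So is
\[
d_\mu:x^\alpha t^\ii\longmapsto\mu(\alpha+e_1)\,x^\alpha t^\ii
\]
for each additive map $\mu:G\to\F$ with $\mu(e_1-e_3)=0$. Put $d_p=X_{t_p}$
if $1\in\cL$ and $J_p=\{0\}$. Put $\bar d_2=X_{x^{e_1+e_3}}$ if
$e_1+e_3\in\Lambda$ and $J=\{0\}$. In all other cases set these operators
equal to zero. They preserve $\cB$, since their coefficients lie in $\cA$
and, for $J=\{0\}$, they never produce $x^{e_1+e_3}$, by \eqref{ham} and
\eqref{mono}. Under \eqref{model} these are, up to sign, the derivations
listed in \cite[\S2]{S1}.

\begin{theorem}\label{der}
The inner derivations, together with the $d_\mu$, $\ptl_{t_p}$, $d_p$ and
$\bar d_2$, span $\Der\cB$.
\end{theorem}

\begin{proof}
We first show that every derivation $d:\cB\to\cP/\F$ has the form
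\begin{equation}\label{form}
d=X_h+d_\mu+\sum c_p\ptl_{t_p}\qquad(h\in\cP,\ c_p\in\F).
\end{equation}
We may subtract such maps from $d$ at any stage. The derivation property
reads $[d,X_f]=X_{df}$ for $f\in\cB$.

Choose $\eta\ne0,\pm1$ with $\eta e_1\in G$. Put $r=x^{\eta e_1}$ and
$f_\pm=(\pm\eta-1)^{-1}r^{\pm1}x^{-e_1}\in\cB$. Then
\begin{equation}\label{rel1}
X_{f_\pm}=r^{\pm1}\ptl_2,\qquad X_{f_+}X_{f_-}=\ptl_2^2 .
\end{equation}

\claim{1}{We may assume that $[d,\ptl_2]=0$. Then
$[d,r\ptl_2]=\rho r\ptl_2$ for some $\rho\in\cP$ killed by
$\ptl_2,\ptl_3,\ptl_4$.}

We have $X_h(x^{-e_1})=\ptl_2h$, and $\ptl_2$ is onto on $\cP$. So we can
arrange that $d(x^{-e_1})=0$, which gives $[d,\ptl_2]=0$. Let
$g_\pm=df_\pm$. Commuting $d$ with \eqref{rel1} gives
$X_{g_+}X_{f_-}+X_{f_+}X_{g_-}=0$. Taking symbols, we get
$X_{g_+}=-r^2X_{g_-}$, that is, $\ptl_pg_+=-r^2\ptl_pg_-$ for all $p$. For
$p\ne1$ it follows that
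\[
0=\ptl_1\ptl_pg_+-\ptl_p\ptl_1g_+=-2\eta r^2\ptl_pg_- .
\]
Thus $\ptl_pg_\pm=0$ for $p\ne1$, and $X_{g_+}=x^{e_1}(\ptl_1g_+)\ptl_2$ has
the required form.

\medskip
Order the additive group $\F$. Let $\cP^+$, $\cL^+$, $\cA^+$ be the spans of
the monomials of $\cP$, $\cL$, $\cA$ with $\alpha_2>0$. These exponents are
still Zariski dense. The spaces $\cP^+$ and $\cL^+$ embed in $\cP/\F$ and
$\cB$ as the sums of the generalized eigenspaces of $\ptl_2$ for positive
eigenvalues. Hence $d$ maps $\cL^+$ into $\cP^+$, and there we can compute
without regard to constants.

\claim{2}{There are $s\in\cP$ and a derivation $Y:\cA\to\cP$ of the
associative product such that $df=x^{-e_1}Y(x^{e_1}f)-sf$ for
$f\in\cL^+$.}

As $\ptl_2$ is bijective on $\cL^+$, Claim 1 gives $d(rf)=r\,df+\rho rf$ for
$f\in\cL^+$. Write $f*g=x^{e_1}fg$ and $s=\eta^{-1}\ptl_1\rho$. For
$f,g\in\cL^+$, the Leibniz rule gives
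\[
\{rf,g\}-r\{f,g\}=f\{r,g\}=\eta r\,(f*\ptl_2g).
\]
Apply $d$. The left side becomes
\[
df\,\{r,g\}+f\{r,dg\}+f\{\rho r,g\}
=\eta r\big(df*\ptl_2g+f*d\ptl_2g+(\rho+s)\,f*\ptl_2g\big),
\]
and the right side becomes
$\eta r\big(d(f*\ptl_2g)+\rho\,f*\ptl_2g\big)$. Since $\ptl_2g$ is an
arbitrary element of $\cL^+$, the map $d+s$ is a derivation for the product
$*$. Equivalently, $Y(b)=x^{e_1}(d+s)(x^{-e_1}b)$ defines a derivation
$\cA^+\to\cP$. Each element of $\cA$ is an element of $\cA^+$ divided by a
monomial $x^\gamma\in\cA^+$, so $Y$ extends uniquely to $\cA$ by the
quotient rule.

\claim{3}{We may assume that $d(\cL^+)=0$.}

Let $V=\sum_p\cP\ptl_p$. On $\cL^+$ we have $[d,b]=Y(b)$ for $b\in\cA^+$.
For $f\in\cL^+$, the commutator of the identity $[d,X_f]=X_{df}$ with $b$
therefore gives $[Y,X_f](b)=X_{df}(b)$. So $[Y,X_f]\in V$. By \eqref{ham},
the $X_{x^\alpha}$ with $x^\alpha\in\cL^+$ span $\sum_p\cA\ptl_p$ over
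$\cA$. Since $[Y,bX]=Y(b)X+b[Y,X]$, we obtain $[Y,\ptl_p]\in V$ for all $p$.

Choose nonzero elements $\gamma^{(j)}\in G\cap\F e_j$. An element of $V$ is
determined by its values on the four monomials $x^{\gamma^{(j)}}$, and
these values are arbitrary. Write $Y=Z+Y_0$, where $Z\in V$ and $Y_0$ kills
the four monomials. Then $[Y_0,\ptl_p]$ lies in $V$ and kills them too, so
it is zero. Consequently $Y_0(x^\gamma)=\mu(\gamma)x^\gamma$ for an additive
map $\mu:G\to\F$, and $Y_0(t_p)=c_p\in\F$ whenever $J_p=\N$. By moving a
scalar multiple of $\ptl_1$ from $Y_0$ to $Z$, we arrange that
$\mu(e_1-e_3)=0$. After subtracting $d_\mu+\sum c_p\ptl_{t_p}$ we have
\[
d=Z+k\quad\text{on }\cL^+,\qquad\text{with }Z\in V,\ k\in\cP.
\]
The terms of order zero in $[Z+k,X_f]=X_{df}$ give $X_f(k)=0$ for all
$f\in\cL^+$, so $k\in\F$. Now
$\ptl_1+\ptl_3+1=d_\nu+\ptl_{t_1}+\ptl_{t_3}$, where
$\nu(\gamma)=\gamma_1+\gamma_3$. Subtracting $k$ times this derivation, we
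may assume that $k=0$.

The identity $Z\{f,g\}=\{Zf,g\}+\{f,Zg\}$ now holds on $\cL^+$, and hence on
$\cP$ by density. Write $Z=\sum_qx^{e_q}(h_q\ptl_{q+1}-h_{q+1}\ptl_q)$. For
$(f,g)=(t_p,t_j)$, these identities say that $\ptl_ph_j=\ptl_jh_p$ for all
$p,j$. The Poincar\'e lemma holds in $\cP$, because $\cP$ is a tensor
product of four algebras, on the $p$th of which $\ptl_p$ is onto with kernel
$\F$. So $h_p=\ptl_ph$ for some $h\in\cP$. Then $Z=X_h$, and we subtract it.

\claim{4}{If $d(\cL^+)=0$, then $d=0$.}

Given $f\in\cB$, the set of $\alpha\in\Lambda$ for which $x^\alpha$ and
$\{f,x^\alpha\}$ both lie in $\cL^+$ is dense. For such $\alpha$ we have
$X_{df}(x^\alpha)\in\F$. Hence $df=0$. This proves \eqref{form}.

\medskip
Suppose finally that $d\in\Der\cB$. Then $X_h$ in \eqref{form} preserves
$\cB$. By \eqref{eval} with generic $\alpha\in\Lambda$, its coefficients lie
in $\cA$, so $\ptl_ph\in\cL$ for all $p$. Write $h=\sum h_\gamma$ with
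$h_\gamma\in x^\gamma\F[t_1,\dots,t_4]$. If some $\gamma_p\ne0$, then
$\ptl_p$ is bijective both on this space and on its intersection with $\cL$,
so $h_\gamma\in\cL$. If $1\notin\cL$, then $h_0$ is constant. If $1\in\cL$
and $J_p=\{0\}$, then no partial derivative of $h_0$ involves $t_p$, so the
only monomial of $h_0$ that can involve $t_p$ is $t_p$ itself. Thus $X_h$ is
a linear combination of inner derivations, the $d_p$ and $\bar d_2$.
\end{proof}

\section{Structure of $\cB$}

A linear map is \emph{locally finite} if every vector lies in an invariant
subspace of finite dimension. Elements of $\F[\ptl]$ are locally finite on
$\cB$. Consider the following subspaces of $\F[\ptl]$, where $T^2$ is the
span of the products of two elements of $T$:
\[
T=\F\ptl_2+\F\ptl_4,\qquad
Q=T+T^2+\sum_{q=1,3}\big(\F\,\ptl_q\ptl_{q+1}+\F\,(\ptl_q^2-\ptl_q)\big).
\]
Both are determined by the Lie algebra structure alone.

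\begin{lemma}\label{lf}
The set of locally finite inner derivations of $\cB$ is $T$. The space $Q$
is spanned by $T$ and the locally finite products $X_fX_g$ with $f,g\in\cB$.
\end{lemma}

\begin{proof}
Let $X=\sum x^\gamma t^\ii c_{\gamma,\ii}(\ptl)$ be a locally finite product
of inner derivations. We first show that $X\in\F[\ptl]$. If not, order $\F^4$
so that, in the lexicographic order on $\F^4\times\Z^4$, the largest pair
$(\gamma,\ii)$ occurring in $X$ is positive. Put
$c(\alpha)=c_{\gamma,\ii}(\alpha)$ and choose $\alpha\in\Lambda$ with
$\alpha_2\,c(\alpha)\ne0$. A nonzero polynomial in one variable has finitely
many roots. So, after adding a large multiple of $\gamma$ to $\alpha$, this
inequality holds at $\alpha+n\gamma$ for every $n\ge0$. The leading term of
$X^n(x^\alpha)$ is then
\[
c(\alpha)\,c(\alpha+\gamma)\cdots c(\alpha+(n-1)\gamma)\;
x^{\alpha+n\gamma}t^{n\ii}.
\]
These monomials are distinct and nonconstant, which contradicts local
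finiteness.

Next suppose that $X_g=x^\delta\sum c_p\ptl_p$ with $c_p\in\F$. By
\eqref{ham}, $\ptl_qg=c_{q+1}x^{\delta-e_q}$ and
$\ptl_{q+1}g=-c_qx^{\delta-e_q}$. Equality of the mixed partial derivatives
of $g$ gives
\begin{equation}\label{closed}
c_p\delta_j=0\ \text{ for $p,j$ in different blocks},\qquad
c_q(\delta_q-1)+c_{q+1}\delta_{q+1}=0 .
\end{equation}
For $\delta=0$ this says that $X_g\in T$. Together with \eqref{mono}, this
proves the first assertion.

Let $X_fX_g$ be nonzero and locally finite. The product of the two symbols
lies in $\F[\xi]$. In the domain $\cA[\xi]$, graded by the orderable group
$G\times\Z^4$, the factors of a nonzero homogeneous element are homogeneous.
Therefore
\[
X_g=x^\delta\sum c_p\ptl_p,\qquad X_f=x^{-\delta}\sum c_p'\ptl_p
\qquad(c_p,c'_p\in\F).
\]
If $\delta=0$, the product lies in $T^2$. Otherwise \eqref{closed} shows that
$\delta$, $(c_p)$ and $(c'_p)$ are supported in one block, say $\{1,2\}$,
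and that $c_1'\delta_1+c_2'\delta_2=-c_1'$. Hence
\begin{equation}\label{prod}
X_fX_g=\big(c_1'(\ptl_1-1)+c_2'\ptl_2\big)(c_1\ptl_1+c_2\ptl_2)\in Q .
\end{equation}
Conversely, take $\delta=(\delta_1,\delta_2,0,0)\in G$ with $\delta_2\ne0$,
and let $g=x^{\delta-e_1}$, $f=x^{-\delta-e_1}$. Then
$(c_1,c_2)=(-\delta_2,\delta_1-1)$ and $(c_1',c_2')=(\delta_2,-\delta_1-1)$,
so \eqref{prod} gives
\[
X_fX_g\equiv-\delta_2^2(\ptl_1^2-\ptl_1)+2\delta_1\delta_2\,\ptl_1\ptl_2
\pmod{T+T^2}.
\]
By \eqref{data} we can take both $\delta_1=0$ and $\delta_1\ne0$. This
produces $\ptl_1^2-\ptl_1$ and $\ptl_1\ptl_2$. The other block is symmetric.
\end{proof}

We come to the main theorem. Objects attached to a second algebra
$\cB'=\cB(\Gamma',J')$ carry a prime.

\begin{theorem}\label{iso}
We have $\cB(\Gamma,J)\cong\cB(\Gamma',J')$ exactly when there are
$a_1,\dots,a_4\in\F$ with
\begin{equation}\label{cond}
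a_{q+1}\ne0,\qquad a_q=0\ \text{ whenever }J_q=\{0\}\ne J_{q+1}\qquad(q=1,3),
\end{equation}
for which one of the following holds.
\begin{enumerate}
\item[\rm(i)] $J=J'$ and $\phi(\Gamma)=\Gamma'$, where
$\phi(\beta)=(\beta_1+a_1\beta_2,\ a_2\beta_2,\ \beta_3+a_3\beta_4,\ a_4\beta_4)$.
\item[\rm(ii)] $J=J_3'\times J_4'\times J_1'\times J_2'$ and
$\phi(\Gamma)=\Gamma'$, where
$\phi(\beta)=(\beta_3+a_3\beta_4,\ a_4\beta_4,\ \beta_1+a_1\beta_2,\ a_2\beta_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\phi$ commutes up to sign with $\alpha\mapsto\bar\alpha$, so
$\phi(\Gamma)=\Gamma'$ is equivalent to $\phi(G)=G'$. Exchanging the two
blocks is a Poisson automorphism of $\cP$. Applied to $\cB'$, it gives an
isomorphic algebra of Xu type and interchanges (i) and (ii).

\medskip
``$\Leftarrow$'': We may assume (i). As $\F^\times$ is divisible, there is a
homomorphism $\chi:\F^4\to\F^\times$ with $\chi(e_q)=a_{q+1}$. Define an
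automorphism $\theta$ of the associative algebra $\cP$ by
\[
\theta(x^\beta)=\chi(\beta)x^{\phi(\beta)},\qquad \theta(t_q)=t_q,\qquad
\theta(t_{q+1})=a_qt_q+a_{q+1}t_{q+1}.
\]
Then $\theta(x^{e_q})=a_{q+1}x^{e_q}$,
$\ptl_q\theta=\theta(\ptl_q+a_q\ptl_{q+1})$ and
$\ptl_{q+1}\theta=a_{q+1}\theta\ptl_{q+1}$. So $\theta$ preserves the bracket
\eqref{ham}. By \eqref{cond} it maps $\cL$ onto $\cL'$. Since $\phi$ fixes
$e_1+e_3$, it maps $\cB$ onto $\cB'$.

\medskip
``$\Rightarrow$'': Let $\psi:\cB\to\cB'$ be an isomorphism, and put
$\Psi(X)=\psi^{-1}X\psi$ for an operator $X$ on $\cB'$. By Lemma \ref{lf},
$\Psi(T)=T$ and $\Psi(Q)=Q$. Fix $q$ and consider the polynomials
\[
\ell=\Psi(\ptl_{q+1})\in T,\qquad u=\Psi(\ptl_q\ptl_{q+1})\in Q,\qquad
v=\Psi(\ptl_q^2-\ptl_q)\in Q .
\]
As $\Psi$ is multiplicative, they satisfy
\begin{equation}\label{rel2}
u^2-\ell u=\ell^2v\quad\text{in }\F[\ptl].
\end{equation}
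The linear form $\ell$ is prime, so $u=\ell m$ and $v=m^2-m$ for a polynomial
$m$ of degree at most $1$. Since $u\notin T+T^2$, some $\ptl_p$ with
$p\in\{1,3\}$ occurs in $m$, with coefficient $k\ne0$. No element of $Q$ has
a term $\ptl_p\ptl_j$ with $j$ in the other block. Applying this to $v$ and
to $u$, we find
\[
m=k\ptl_p+a\ptl_{p+1}+c,\qquad \ell=b\,\ptl_{p+1}\qquad(a,b,c\in\F,\ b\ne0).
\]
An element of $Q$ has no constant term, and its coefficients of $\ptl_p$ and
$\ptl_p^2$ are opposite. For $v$ this means $c^2=c$ and $k=1-2c$, so $(k,c)$
is $(1,0)$ or $(-1,1)$.

As $\Psi(\ptl_2)$ and $\Psi(\ptl_4)$ are linearly independent, the two values
of $q$ give different values of $p$. Exchanging the blocks of $\cB'$ if
necessary, we may assume that $p=q$. We write $k_q,a_q,a_{q+1},c_q$ for
$k,a,b,c$, and define an affine bijection $\phi$ of $\F^4$ by
\[
\phi_q(\alpha)=k_q\alpha_q+a_q\alpha_{q+1}+c_q,\qquad
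\phi_{q+1}(\alpha)=a_{q+1}\alpha_{q+1}.
\]

Let $\Lambda_\circ=\{\alpha\in\Lambda\mid\alpha_2\alpha_4\ne0\}$, and let
$\cB_\circ$ be the span of the monomials of $\cB$ with
$\alpha\in\Lambda_\circ$. This is the sum of the generalized eigenspaces of
$\ptl_2\ptl_4$ for nonzero eigenvalues, so $\psi(\cB_\circ)=\cB'_\circ$. On
$\cB_\circ$ we may cancel $\ell$ from $\Psi(\ptl_q)\,\ell=u=m\ell$. Thus
\begin{equation}\label{inter}
\ptl_p\,\psi=\psi\,\phi_p(\ptl)\quad\text{on }\cB_\circ,\qquad p=1,2,3,4.
\end{equation}
Comparing joint eigenvectors, we obtain $\phi(\Lambda_\circ)=\Lambda'_\circ$
and $\psi(x^\alpha)\in\F^\times x^{\phi(\alpha)}$ for
$\alpha\in\Lambda_\circ$.

To fix the signs, use density to choose $\alpha,\beta\in\Lambda_\circ$ with
$\alpha+\beta+e_q\in\Lambda_\circ$ and
$\alpha_q\beta_{q+1}\ne\alpha_{q+1}\beta_q$. Applying $\psi$ to
$\{x^\alpha,x^\beta\}$ and using \eqref{mono}, we see that
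\[
\phi(\alpha+\beta+e_q)-\phi(\alpha)-\phi(\beta)\in\{e_1,e_3\}.
\]
The $q$th coordinate of this vector is $k_q-c_q$, which therefore is not
$-2$. Hence $(k_q,c_q)=(1,0)$, and $\phi$ is the linear map in (i). Every
element of $G$ is a difference of two elements of $\Lambda_\circ$, and
likewise for $G'$. So $\phi(G)=G'$.

Finally, the nilpotent parts of the two sides of \eqref{inter} give
\[
\ptl_{t_q}\psi=\psi(\ptl_{t_q}+a_q\ptl_{t_{q+1}}),\qquad
\ptl_{t_{q+1}}\psi=a_{q+1}\psi\,\ptl_{t_{q+1}}\qquad\text{on }\cB_\circ .
\]
On $\cB_\circ$ the operator $\ptl_{t_p}$ is zero exactly when $J_p=\{0\}$,
and the nonzero ones are linearly independent. So the second equation gives
$J_{q+1}=J'_{q+1}$. The two equations together show that the span of
$\ptl_{t_q},\ptl_{t_{q+1}}$ has the same dimension for both algebras, whence
$J_q=J_q'$. If $J_q=\{0\}\ne J_{q+1}$, the first equation now gives $a_q=0$.
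Thus \eqref{cond} and (i) hold.
\end{proof}

For each $J$, the maps $\phi$ allowed by Theorem \ref{iso} when $J'=J$ form a
subgroup $H_J$ of $GL_4(\F)$. Let $\overline\Omega_J$ be the set of subgroups
$\Gamma$ satisfying \eqref{data}, with two of them identified when an element
of $H_J$ maps one onto the other. Exchanging the blocks divides the sixteen
choices of $J$ into ten classes, and we let $M$ be a set of representatives.
Theorem \ref{iso} now gives the structure space.

\begin{theorem}\label{space}
The assignment $(J,\Gamma)\mapsto\cB(\Gamma,J)$ induces a bijection from
\[
\mathcal M=\{(J,\omega)\mid J\in M,\ \omega\in\overline\Omega_J\}
\]
to the set of isomorphism classes of Lie algebras of Xu type.\qed
\end{theorem}

The parameter set in \cite[Theorem 3.3]{S1} is written with all sixteen
choices of $J$. By case (ii) of Theorem \ref{iso}, two choices that differ by
the exchange of blocks give the same isomorphism classes, so we keep only one
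of them.

\end{document}
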